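\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\aperf}{\mathrm{APerf}}
\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\qcoh}{\mathrm{QCoh}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

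\begin{document}

\title{Flat descent of almost perfect complexes by global generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mathew's theorem that almost perfect complexes on the
generic fiber of an adically complete ring satisfy completely flat
hyperdescent. The proof checks directly that connective descent data are
generated by their global sections.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Gabber \cite[Th.~1.9]{Ogus} and Bosch--G\"ortz \cite{BG},
coherent modules descend along faithfully flat maps of affinoid algebras over a
complete nonarchimedean field. This does not follow formally from
Grothendieck's descent theory \cite[Exp.~VIII]{SGA1}, because the gluing
isomorphism is only given over a completed tensor product. Drinfeld found a
version for vector bundles which needs no finiteness hypothesis on the rings
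(\cite[Th.~3.11]{Dri06}, \cite[Prop.~3.5.4]{Dri18}), and Mathew \cite{Mat}
extended it to almost perfect, or pseudocoherent, complexes. This note contains
a simpler proof of Mathew's theorem, whose statement we now recall.

Fix a connective $E_\infty$-ring $R$ and an ideal
$I=(x_1,\dots,x_r)\subset\pi_0R$, with $r\geq1$. An \emph{algebra} will mean a
connective $E_\infty$-$R$-algebra. For an algebra $S$, let $\wh S$ be its
derived $I$-completion and let $U_S=\spec(\wh S)\setminus V(I)$.

\begin{definition}[The $I$-completely flat topology]
A module is \emph{torsion} if each element of its homotopy groups is killed by
a power of $I$. A map of algebras $A\to B$ is \emph{$I$-completely faithfully
flat}, or a \emph{cover} for short, if $-\otimes_AB$ is $t$-exact and
conservative on torsion $A$-modules. Covers are stable under composition and
base change. A functor on algebras is a \emph{sheaf} if it preserves finite
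products and takes the augmented \v{C}ech nerve of each cover to a limit
diagram.
\end{definition}

\begin{theorem}[{Mathew \cite[Th.~7.8]{Mat}}]
\label{main}
The functor $S\mapsto\aperf(U_S)$ is a hypercomplete sheaf of
$\infty$-categories for the $I$-completely flat topology. So are its
subfunctors $\aperf_{\geq0}$, $\perf$ and $\perf_{[a,b]}$ (for $a\leq b$),
formed by the objects which are respectively connective, perfect, and perfect
of Tor-amplitude in $[a,b]$.
\end{theorem}

The case relevant to rigid geometry is the following. For $\perf_{[0,0]}$ it is
Drinfeld's theorem.

\begin{corollary}[{\cite[Th.~1.7]{Mat}}]
\label{rigid}
Let $K$ be a complete nonarchimedean field and $\pi\in\sO_K$ a nonzero nonunit.
Consider the site of $\pi$-torsion-free, $\pi$-adically complete
$\sO_K$-algebras, covered by the maps which are faithfully flat modulo $\pi$. On
this site, $S\mapsto\aperf(S[1/\pi])$ is a hypercomplete sheaf, as are its
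subfunctors $\aperf_{\geq0}$, $\perf$ and $\perf_{[a,b]}$.
\end{corollary}

The proofs in \cite{Dri18} and \cite{Mat} first establish descent for a larger
category of Banach-like modules. In \cite{Mat}, this is a stable
$\infty$-category $\mathcal M(S)$, the left completion of a Verdier quotient of
the bounded-below complete modules. One proves descent for $\mathcal M$ by the
Barr--Beck--Lurie theorem, computes mapping spaces in $\mathcal M(S)$ in order
to embed $\aperf(U_S)$, and develops a theory of modules perfect to order $n$ up
to isogeny in order to see that the image is defined by a local condition
\cite[Secs.~2--4 and~7]{Mat}.

We use no such category, no monadicity theorem, and no finiteness conditions up
to isogeny. Instead we prove one statement about $\pi_0$: \emph{a connective
descent datum is generated by its global sections}
(Proposition~\ref{generation}). Given this, every descent datum can be built by
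attaching cells which are shifts of the structure sheaf, and so it descends. To
find the sections, we choose a lattice in each cosimplicial degree, compatibly
with the coface maps. Unlike in the classical arguments for coherent modules,
we do \emph{not} ask these lattices to form a descent datum, and this makes them
easy to construct. They automatically form one up to bounded torsion.
Grothendieck's argument tolerates such an error, and Nakayama's lemma does the
rest.

Several ingredients come from \cite{Mat}: the notion of quasi-isogeny, the idea
of truncating a complete module on the torsion side of the Dwyer--Greenlees
equivalence, the use of derived Nakayama to bound torsion, and the passage from
$\aperf$ to $\perf$ and $\perf_{[a,b]}$ by duality. No result of \cite{Mat} is
assumed. The cell attachments and Lemma~\ref{hyper} are standard arguments. Our
contribution is the reduction to global generation and its proof by means of
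non-cartesian lattices. We do not treat the separate theorem
\cite[Th.~5.8]{Mat} on the universal descent topology.

Related descent theorems have been obtained with condensed mathematics, by
Andreychev \cite{And} for the analytic topology, by Ansch\"utz--Le Bras
\cite{AL} for the $v$-topology on perfectoid spaces, and by Mikami \cite{Mik}
for faithfully flat maps of affinoid $K$-algebras. These concern other
topologies or special classes of rings. The only earlier proof of
Theorem~\ref{main} in full generality that we know of is the original one.

\subsection*{Conventions}
Tensor products are derived and indexing is homological. For a discrete module
$G$, we write $G/I^k$ for the ordinary quotient $G/I^kG$. Algebras lie in a
fixed universe, and sheaves take values in a larger one.

Limits over $\Delta$ can be computed over the subcategory $\Delta_s$ of
injective maps \cite[Lem.~6.5.3.7]{HTT}. We therefore forget codegeneracies, and
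write $\Tot$ for the limit over $\Delta_s$. The limit $\Tot^k$ over the objects
$[0],\dots,[k]$ is a finite limit, and
$\fib(\Tot^kY^\bullet\to\Tot^{k-1}Y^\bullet)=Y^k[-k]$. If all $Y^n$ are
discrete, then $\pi_{-s}\Tot Y^\bullet$ is the cohomology $H^s(Y^\bullet)$ of
the associated complex.

\section{Quasi-isogenies}

\subsection{Review of torsion, complete, and almost perfect modules}
For an $R$-module $N$, put
\[
\Gamma N=N\otimes_R\bigotimes_{j=1}^r\fib(R\to R[1/x_j]),\qquad
N[1/I]=\cofib(\Gamma N\to N),\qquad
\wh N=\Hom_R(\Gamma R,N).
\]
These operations take $S$-modules to $S$-modules for every algebra $S$. One
calls $N$ \emph{complete} if $N\simeq\wh N$. We call $N$ \emph{generically
$k$-connective} if each $N[1/x_j]$ is $k$-connective. An exact functor has
\emph{amplitude $[a,b]$} if it takes $\md_{\geq0}$ into $\md_{\geq a}$ and
$\md_{\leq0}$ into $\md_{\leq b}$.

We rely on the following standard facts. For (F1)--(F4), see
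\cite[Th.~2.1]{DG}, \cite[Secs.~7.1--7.3]{SAG} and \cite[Tag 091N]{Stacks}. For
(F5), see \cite[Sec.~7.2.4]{HA} and \cite[Sec.~2.7]{SAG}.

\begin{enumerate}
\item[(F1)] The module $\Gamma N$ is torsion, and $\Gamma N\simeq N$ if $N$ is
torsion. The maps $\Gamma N\to\Gamma\wh N$ and $\wh{\Gamma N}\to\wh N$ are
equivalences. Hence completion is invisible after tensoring with a torsion
module. For example, $T\otimes_SS'\simeq T\otimes_{\wh S}\wh{S'}$ for a map of
algebras $S\to S'$ and a torsion $\wh S$-module $T$.

\item[(F2)] The functors $\Gamma$ and $(-)[1/I]$ have amplitude $[-r,0]$, and
completion has amplitude $[0,r]$.

\item[(F3)] A module is complete if and only if its homotopy groups are.
Kernels, images and cokernels of maps of discrete complete modules are
complete. A discrete complete module $G$ with $G=IG$ is zero. In particular,
$I$ maps into the Jacobson radical of $\pi_0\wh S$.

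\item[(F4)] Taking global sections identifies $\qcoh(U_S)$ with the
$\infty$-category of $\wh S$-modules $M$ such that $\Gamma M=0$. Restriction to
$U_S$ becomes $(-)[1/I]$, and pullback to $U_{S'}$ becomes
$-\otimes_{\wh S}\wh{S'}$. The sheaf $M$ is almost perfect (resp.\
$k$-connective) if and only if each $M[1/x_j]$ is so over $\wh S[1/x_j]$.

\item[(F5)] A module $L$ over a connective $E_\infty$-ring is almost perfect if
and only if, for each $k$, it receives a map with $k$-connective cofiber from a
perfect module. In that case its lowest homotopy group is finitely generated,
and $\Map(L,-)$ commutes with filtered colimits of uniformly bounded-above
modules. Almost perfect modules are stable under shifts, cofibers and base
change.
\end{enumerate}

All that we need from classical descent theory is the next lemma.

\begin{lemma}
\label{amitsur}
Let $A\to B$ be a cover with \v{C}ech nerve $B^\bullet$, so that
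$B^n=B^{\otimes_A(n+1)}$. Let $G$ be a discrete torsion $A$-module.
\begin{enumerate}
\item $I^k$ kills $G$ if and only if it kills $G\otimes_AB$.
\item The complex $0\to G\to B^0\otimes_AG\to B^1\otimes_AG\to\cdots$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
On discrete torsion modules, $-\otimes_AB$ is exact and conservative, hence
faithful. Applying this to multiplication by elements of $I^k$ gives (1). The
complex in (2) becomes contractible after tensoring with $B$, by the usual
homotopy which multiplies two factors of $B$.
\end{proof}

\subsection{Negligible modules and the generic fiber}

\begin{definition}[{Quasi-isogenies, after \cite[Sec.~3.1]{Mat}}]
A module is \emph{negligible} if each of its homotopy groups is killed by a
power of $I$, which may depend on the degree. A map is a \emph{quasi-isogeny} if
its cofiber is negligible.
\end{definition}

The discrete negligible modules form a Serre class, and a map is a
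quasi-isogeny exactly when it induces isomorphisms on homotopy groups modulo
this class. Thus the two-out-of-three property and the five lemma hold for
quasi-isogenies. Base change along a cover preserves quasi-isogenies between
torsion modules.

\begin{construction}[The generic fiber]
For an $R$-module $N$, put $E(N)=\wh N[1/I]$. By (F2), the exact functor $E$ has
amplitude $[-r,r]$.
\end{construction}

\begin{lemma}
\label{amplitude}
\leavevmode
\begin{enumerate}
\item $E(N)\simeq\varprojlim_mE(\tau_{\leq m}N)$ for every $N$.
\item $E(\Tot Y^\bullet)\simeq\Tot E(Y^\bullet)$ if the $Y^n$ are uniformly
bounded above.
\item $\Gamma$ and completion preserve quasi-isogenies, and $E$ takes them to
equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be any of the three functors in (3). It has amplitude $[-r,r]$, so
$\pi_i\Phi(N)$ depends only on $\tau_{[i-r,i+r]}N$. This gives (1). It also
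gives (2), because $E$ commutes with $\Tot^k$, and for both $Y^\bullet$ and
$E(Y^\bullet)$ the map $\Tot\to\Tot^k$ is an isomorphism on any given homotopy
group once $k\gg0$.

For (3), we show that $\pi_i\Phi(N)$ is negligible if $N$ is. We may assume $N$
bounded, and then discrete by d\'evissage. For some $k$, every element of $I^k$
then acts by the zero map on $N$, and hence on $\Phi(N)$. Finally, negligible
modules are torsion, so they are killed by $(-)[1/I]$.
\end{proof}

\begin{lemma}
\label{aperf}
Let $S$ be an algebra and $L$ an almost perfect $\wh S$-module.
\begin{enumerate}
\item $L$ is complete. Hence $L\simeq\wh{\Gamma L}$ and
$L[1/I]\simeq E(\Gamma L)$.
\item If $L[1/I]=0$, then $L$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Perfect $\wh S$-modules are complete, and each $\pi_iL$ is a homotopy group of a
perfect module. So (1) follows from (F3) and (F1). In (2), we have
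$(\tau_{\leq i}L)[1/x_j]=0$. By (F5), a power of $x_j$ kills the truncation map
$L\to\tau_{\leq i}L$, and therefore kills $\pi_iL$.
\end{proof}

\section{Lattices}

Here we extend diagrams of almost perfect complexes across $V(I)$, and deduce
descent for morphisms.

Let $C^\bullet$ be a semicosimplicial algebra. A \emph{$C^\bullet$-module} is a
module $M^\bullet$ over $C^\bullet$ in $\Fun(\Delta_s,\md(R))$. It has structure
maps $M^p\otimes_{C^p}C^q\to M^q$, one for each injection $[p]\to[q]$, and it is
\emph{cartesian} if these are equivalences. The cartesian modules form the
$\infty$-category $\Tot\md(C^\bullet)$.

\begin{proposition}[Existence of lattices]
\label{lattice}
Let $M^\bullet$ be a $C^\bullet$-module such that each $M^n[1/x_j]$ is
connective and almost perfect over $C^n[1/x_j]$. Then there is a map of
$C^\bullet$-modules $L^\bullet\to M^\bullet$ such that each $L^n$ is connective
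and almost perfect over $C^n$, and $L^\bullet[1/I]\simeq M^\bullet[1/I]$.
\end{proposition}

\begin{proof}
Let $F_n^\bullet$ be the free $C^\bullet$-module on a generator in cosimplicial
degree $n$. Thus $F_n^q=\bigoplus_{[n]\hookrightarrow[q]}C^q$, which vanishes
for $q<n$.

We construct maps $M^\bullet=Q_0^\bullet\to Q_1^\bullet\to\cdots$ such that each
$Q_k^n[1/x_j]$ is $k$-connective and almost perfect. Given $Q_k^\bullet$, choose
for each $n$ finitely many elements of $\pi_kQ_k^n$, say $a_n$ of them, which
generate $\pi_kQ_k^n[1/x_j]$ for all $j$. They define a map
\[
P_k^\bullet[k]\to Q_k^\bullet,\qquad
P_k^\bullet=\bigoplus_{n\geq0}(F_n^\bullet)^{\oplus a_n}.
\]
Each $P_k^q$ is a finite free $C^q$-module, since only the terms with $n\leq q$
contribute. So we can take $Q_{k+1}^\bullet$ to be the cofiber.

Put $L_k^\bullet=\fib(M^\bullet\to Q_k^\bullet)$. Then $L_0^\bullet=0$ and
$\cofib(L_k^\bullet\to L_{k+1}^\bullet)=P_k^\bullet[k]$. By (F5),
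$L^\bullet=\varinjlim L_k^\bullet$ is termwise connective and almost perfect.
The cofiber of $L^\bullet\to M^\bullet$ is $\varinjlim Q_k^\bullet$, which
vanishes after inverting any $x_j$ and so is torsion.
\end{proof}

Taking a constant diagram and shifting, we see that every object of
$\aperf(U_S)$ has the form $L[1/I]$ for an almost perfect $\wh S$-module $L$. In
particular, it is bounded below as an $\wh S$-module.

\begin{proposition}[Descent of morphisms]
\label{morphisms}
Let $A$ be an algebra and $M,N\in\aperf(U_A)$. For an $A$-algebra $S$, let
$M_S,N_S$ be their pullbacks to $U_S$. Then $S\mapsto\Map(M_S,N_S)$ is a limit
of truncated sheaves of spaces on $A$-algebras, and hence a hypercomplete sheaf.
\end{proposition}

\begin{proof}
Write $N=L[1/I]$ with $L$ almost perfect over $\wh A$, and put
$T(S)=\Gamma(L\otimes_{\wh A}\wh S)$. Lemmas~\ref{aperf}(1)
and~\ref{amplitude}(1) give
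\[
\Map(M_S,N_S)\simeq\Map_{\wh A}\big(M,E(T(S))\big)
\simeq\varprojlim_m\Map_{\wh A}\big(M,E(\tau_{\leq m}T(S))\big).
\]
The $m$th term is truncated uniformly in $S$, because $M$ is bounded below and
$E(\tau_{\leq m}T(S))$ is $(m+r)$-truncated. It clearly preserves finite
products. If $S^\bullet$ is the \v{C}ech nerve of a cover of $S$, then
$\pi_iT(S^\bullet)=S^\bullet\otimes_S\pi_iT(S)$ is a resolution of $\pi_iT(S)$,
by (F1) and Lemma~\ref{amitsur}(2). As $T$ is uniformly bounded below, induction
on $m$ gives $\tau_{\leq m}T(S)\simeq\Tot\tau_{\leq m}T(S^\bullet)$. By
Lemma~\ref{amplitude}(2), the $m$th term is a sheaf.
\end{proof}

\section{Global generation}

For the whole of this section, $A\to B$ is a cover with \v{C}ech nerve
$B^\bullet$.

\subsection{Descent up to bounded torsion}
The first lemma is Grothendieck's proof of effective descent, read modulo
negligible modules.

\begin{lemma}
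\label{discrete}
Let $G^\bullet$ be a $B^\bullet$-module whose terms are discrete and torsion,
and whose structure maps $G^p\otimes_{B^p}B^q\to G^q$ are quasi-isogenies. Then
the natural maps
\[
H^0(G^\bullet)\to\Tot G^\bullet\qquad\text{and}\qquad
(\Tot G^\bullet)\otimes_AB\to G^0
\]
are quasi-isogenies of torsion modules.
\end{lemma}

\begin{proof}
Let $G^{\bullet+1}$ be the semicosimplicial module obtained by adjoining a final
vertex to each $[n]$. Let $\alpha\colon[n]\to[n+1]$ be the inclusion of the old
vertices and $\beta\colon[0]\to[n+1]$ that of the new one. Since
$B^{n+1}=B^n\otimes_AB$, the structure maps for $\alpha$ and $\beta$ are maps of
semicosimplicial discrete modules
\[
G^\bullet\otimes_AB\xrightarrow{\ u\ }G^{\bullet+1}
\xleftarrow{\ v\ }B^\bullet\otimes_AG^0,\qquad
u(g\otimes b)=\beta(b)\alpha(g),\quad v(c\otimes g)=\alpha(c)\beta(g).
\]
They are termwise quasi-isogenies, so they induce quasi-isogenies on
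cohomology. The left side has cohomology $H^s(G^\bullet)\otimes_AB$. The right
side is a resolution of $G^0$, by Lemma~\ref{amitsur}(2). By
Lemma~\ref{amitsur}(1), it follows that $H^s(G^\bullet)$ is negligible for
$s>0$.

It remains to see that $\mu\colon H^0(G^\bullet)\otimes_AB\to G^0$ is a
quasi-isogeny. For $z\in H^0(G^\bullet)$ we have $\alpha(z)=\beta(z)$, so
$u(z\otimes b)=\beta(bz)=v(1\otimes bz)$. Thus $H^0(u)=H^0(v)\circ\mu$, and we
conclude by two-out-of-three.
\end{proof}

The second lemma converts such a quasi-isogeny into a supply of generators.

\begin{lemma}
\label{nakayama}
Let $Z$ be a torsion $A$-module, $T$ a torsion $\wh B$-module, and $Z\to T$ an
$A$-linear map such that $Z\otimes_AB\to T$ is a quasi-isogeny. Suppose that
$\wh T$ is connective and that $\Lambda=\pi_0\wh T$ is finitely generated over
$\pi_0\wh B$. Then the $\pi_0\wh B$-submodule $\Lambda'\subset\Lambda$ generated
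by the image of $\pi_0\wh Z$ contains $I^k\Lambda$ for some $k$.
\end{lemma}

\begin{proof}
Put $X=\wh Z$. We first show, by induction on $d=-r,\dots,0$, that
$\tau_{\geq d}X\to X$ is a quasi-isogeny. Since $T=\Gamma\wh T$ is
$(-r)$-connective, Lemma~\ref{amitsur}(1) shows that $\tau_{\geq-r}Z\to Z$ is a
quasi-isogeny. Its completion is a quasi-isogeny from a $(-r)$-connective module
to $X$, which settles the case $d=-r$.

Assume the claim for some $d\leq0$. The functor
$(-\otimes_AB)^\wedge\simeq(\Gamma(-)\otimes_AB)^\wedge$ preserves
quasi-isogenies, by Lemma~\ref{amplitude}(3). So we have quasi-isogenies
\[
Y:=(\tau_{\geq d}X\otimes_AB)^\wedge\longrightarrow
(X\otimes_AB)^\wedge\simeq(Z\otimes_AB)^\wedge\longrightarrow\wh T.
\]
The module $Y$ is $d$-connective. Tensoring it over $A$ with the torsion module
$(\pi_0A)/I^l$ and taking $\pi_d$, we obtain from (F1) that
\begin{equation}
\label{modI}
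(\pi_dY)/I^l\cong\big((\pi_dX)/I^l\big)\otimes_AB\qquad\text{for all }l.
\end{equation}
If $d<0$, then $\pi_d\wh T=0$, so some $I^k$ kills $\pi_dY$. By \eqref{modI} and
Lemma~\ref{amitsur}(1), $I^k$ kills $(\pi_dX)/I^{k+1}$. In other words,
$I^k\pi_dX=I\cdot I^k\pi_dX$. The module $I^k\pi_dX$ is complete, being the image
of a map from a finite sum of copies of $\pi_dX$ to $\pi_dX$. It therefore
vanishes by (F3), which proves the claim for $d+1$.

Now take $d=0$. The image of $\pi_0Y\to\Lambda$ contains $I^k\Lambda$ for some
$k$, and by \eqref{modI} it lies in $\Lambda'+I^{k+1}\Lambda$. Hence the
finitely generated $\pi_0\wh B$-module $I^k(\Lambda/\Lambda')$ equals $I$ times
itself. It vanishes by the usual Nakayama lemma.
\end{proof}

\subsection{Sections of descent data}

\begin{definition}[Descent data]
Let $\sD=\Tot\aperf(U_{B^\bullet})$. By (F4), this is the stable
$\infty$-category of cartesian $\wh{B^\bullet}$-modules $M^\bullet$ with
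$M^n\in\aperf(U_{B^n})$. Its unit is $\sO=\wh{B^\bullet}[1/I]$, and homotopy
classes of maps $\sO\to M^\bullet$ are the elements of $\pi_0\Tot M^\bullet$. We
call $M^\bullet$ \emph{generically $k$-connective} if $M^0$ is, in which case
all the $M^n$ are.
\end{definition}

\begin{proposition}[Global generation]
\label{generation}
Every generically connective $M^\bullet\in\sD$ admits a map
$\sO^{\oplus a}\to M^\bullet$, with $a$ finite, whose cofiber is generically
$1$-connective.
\end{proposition}

\begin{proof}
Each $\pi_0M^0[1/x_j]$ is finitely generated over $\pi_0\wh B[1/x_j]$. So it is
enough to show that it is generated by the image of $\pi_0\Tot M^\bullet$.

Choose $L^\bullet\to M^\bullet$ as in Proposition~\ref{lattice}, with
$C^\bullet=\wh{B^\bullet}$, and put $T^\bullet=\Gamma L^\bullet$. The structure
maps of $L^\bullet$ are maps of almost perfect modules. They become equivalences
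after applying $(-)[1/I]$, since $M^\bullet$ is cartesian, so they are
quasi-isogenies by Lemma~\ref{aperf}(2). Applying $\Gamma$, we find that the maps
$T^p\otimes_{B^p}B^q\to T^q$ are quasi-isogenies. Each $B^p\to B^q$ is a cover,
so Lemma~\ref{discrete} applies to $\pi_mT^\bullet$ for every $m$.

Put $Z_m=\Tot\tau_{\leq m}T^\bullet$. Then $Z_m=0$ for $m<-r$, and there are
fiber sequences
\begin{equation}
\label{layers}
(\Tot\pi_mT^\bullet)[m]\to Z_m\to Z_{m-1}.
\end{equation}
By Lemmas~\ref{aperf}(1) and~\ref{amplitude}(1)--(2),
\[
\Tot M^\bullet\simeq\Tot E(T^\bullet)\simeq\varprojlim_mE(Z_m).
\]
By \eqref{layers}, the first quasi-isogeny of Lemma~\ref{discrete}, and
Lemma~\ref{amplitude}(3), the fiber of $E(Z_m)\to E(Z_{m-1})$ is
$E(H^0(\pi_mT^\bullet))[m]$. This is $(m-r)$-connective. So the transition maps
are surjective on $\pi_0$ for $m>r$, and
\begin{equation}
\label{onto}
\pi_0\Tot M^\bullet\to\pi_0E(Z_r)\quad\text{is surjective.}
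\end{equation}

Now put $Z=Z_r$ and $T=\tau_{\leq r}T^0$. By \eqref{layers}, the second
quasi-isogeny of Lemma~\ref{discrete}, and induction, $Z$ is torsion and
$Z\otimes_AB\to T$ is a quasi-isogeny. The fiber of
$L^0\simeq\wh{T^0}\to\wh T$ is $(r+1)$-connective by (F2). Hence $\wh T$ is
connective and $\pi_0\wh T=\pi_0L^0$ is finitely generated. By
Lemma~\ref{nakayama}, the image of $\pi_0\wh Z$ generates $\pi_0\wh T[1/x_j]$.
Finally, consider the commutative diagram
\[
\xymatrix{
\Tot M^\bullet\ar[r]\ar[d]&E(Z)\ar[d]&\wh Z\ar[l]\ar[d]\\
M^0=L^0[1/I]\ar[r]&\wh T[1/I]&\wh T.\ar[l]
}
\]
Both bottom arrows induce isomorphisms on $\pi_0(-)[1/x_j]$. By \eqref{onto},
the image of $\pi_0\Tot M^\bullet$ in $\pi_0M^0[1/x_j]$ contains that of
$\pi_0\wh Z$, and so it generates.
\end{proof}

\section{Flat descent}

The rest of the argument is formal. We first recall why hypercompleteness can be
tested on morphisms.

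\begin{lemma}
\label{hyper}
Let $F$ be a sheaf of $\infty$-categories on a site. Suppose that for every
object $A$ and all $M,N\in F(A)$, the sheaf of maps from $M$ to $N$ is
hypercomplete on the slice site. Then $F$ is hypercomplete.
\end{lemma}

\begin{proof}
The functor $\Fun(\Delta^1,-)^\simeq$ from $\infty$-categories to spaces is
conservative and preserves limits, so it suffices to treat
$G=\Fun(\Delta^1,F)^\simeq$. Let $a,b\in G(A)$. The sheaf of maps of arrows from
$a$ to $b$ is a fiber product of three mapping sheaves of $F$, so it is
hypercomplete. Hence so is its subsheaf of equivalences, which is the sheaf of
paths from $a$ to $b$ in $G$.

The hypercompletion $h\colon G\to G'$ is $\infty$-connective
\cite[Sec.~6.5.2]{HTT}: it is an effective epimorphism with $\infty$-connective
diagonal. The map from paths $a\simeq b$ to paths $h(a)\simeq h(b)$ is thus an
$\infty$-connective map of hypercomplete sheaves, and so an equivalence.
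Therefore $h$ is a monomorphism as well as an effective epimorphism, and hence
an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All the functors preserve finite products. Let $A\to B$ be a cover, and let
$f^*\colon\aperf(U_A)\to\sD$ be the pullback functor. It is fully faithful by
Proposition~\ref{morphisms}. Since it is exact, its essential image is closed
under extensions.

Let $M\in\sD$. After a shift, $M$ is generically connective. Starting from
$Q_0=M$, Proposition~\ref{generation} yields cofiber sequences
\[
\sO^{\oplus a_k}[k]\to Q_k\to Q_{k+1}\qquad(k\geq0)
\]
in $\sD$, with $Q_k$ generically $k$-connective. Put $M_k=\fib(M\to Q_k)$. Then
$M_0=0$, the cofiber of $M_k\to M_{k+1}$ is $\sO^{\oplus a_k}[k]$, and
$M=\varinjlim M_k$ as a $\wh{B^\bullet}$-module. It follows that $(M_k)$ is the
pullback of a sequence $(P_k)$ in $\aperf(U_A)$ with $P_0=0$ and successive
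cofibers $\sO_{U_A}^{\oplus a_k}[k]$. The colimit $P=\varinjlim P_k$ in
$\qcoh(U_A)$ is a connective almost perfect sheaf by (F5), and $f^*P\simeq M$.
Thus $f^*$ is an equivalence.

Since $P$ is connective, we have also proved descent for $\aperf_{\geq0}$. The
perfect objects of $\aperf(U_S)$ are the dualizable ones, and an object of a
limit of symmetric monoidal $\infty$-categories is dualizable if and only if its
components are \cite[Prop.~4.6.1.11]{HA}. This gives descent for $\perf$. A
perfect complex has Tor-amplitude in $[a,b]$ exactly when it is $a$-connective
and its dual is $(-b)$-connective, which gives descent for $\perf_{[a,b]}$. All
these sheaves are hypercomplete by Proposition~\ref{morphisms} and
Lemma~\ref{hyper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rigid}]
Take $R=\sO_K$ and $I=(\pi)$. Let $A\to B$ be a map in the given site which is
faithfully flat modulo $\pi$. For a discrete $A/\pi$-module $G$ we have
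$G\otimes_AB=G\otimes_{A/\pi}B/\pi$. Passing to extensions and filtered unions,
we see that $A\to B$ is a cover. In particular, each $B^n\otimes_AA/\pi^k$ is
discrete. So $\wh{B^n}=\varprojlim_kB^n\otimes_AA/\pi^k$ is discrete and
$\pi$-torsion-free, and it is the classical completed tensor power. The sheaf
property therefore follows from Theorem~\ref{main}. Likewise, the truncated
sheaves in the proof of Proposition~\ref{morphisms} depend only on $\wh S$, so
they restrict to sheaves on this site. Lemma~\ref{hyper} now gives
hypercompleteness.
\end{proof}

\end{document}
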